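\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{FACTS}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ad}{\operatorname{ad}}

\title{The Lefschetz subrings of the cohomology of a Grassmannian and maps of nonzero degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a continuous map between two different complex, or quaternionic, Grassmannians of the same dimension has degree zero unless the target is a projective space. More generally, let the Grassmannian of $k$-planes in $\CC^n$ map with nonzero degree to a closed manifold $M$ with $b_2(M)\neq 0$. Then the rational cohomology of $M$ is that of the Grassmannian, or its ring of invariants under duality, or it agrees with that of a projective space up to degree $n/2$. We also treat maps from any irreducible compact Hermitian symmetric space to any rational homogeneous manifold.
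\end{abstract}

\section{Introduction}
One expects a Grassmannian to have very few maps of nonzero degree to other manifolds. For holomorphic maps this is known. Paranjape and Srinivas \cite{PS} dealt with maps between Grassmannians. Hwang and Mok \cite{HM} solved a problem of Lazarsfeld by showing that a holomorphic map from a rational homogeneous manifold of Picard number one onto a projective manifold of positive dimension is an isomorphism, unless the target is a projective space. For continuous maps the first question is whether
\[
f:G_k(\CC^n)\to G_a(\CC^m),\qquad k(n-k)=a(m-a),\quad 2\le a\le m-2,
\]
can have nonzero degree when the two Grassmannians are different. Such a map embeds the rational cohomology of the target in that of the source. Counting dimensions does not rule this out. For example, the even Betti numbers of $G_3(\CC^7)$ and $G_2(\CC^8)$, up to the middle, are
\[
(1\ 1\ 2\ 3\ 4\ 4\ 5)\quad\text{and}\quad(1\ 1\ 2\ 2\ 3\ 3\ 4).
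\]
The corresponding question for oriented real Grassmannians was settled by Ramani and Sankaran \cite{RS}. The closest earlier work on the complex and quaternionic cases is that of Sankaran and Sarkar \cite{SS}. Using primitive classes and the Hodge--Riemann relations, they proved that the degree is zero when $n$ and $m$ are sufficiently large, and that it is never $\pm1$. More recently Mandal \cite{Ma} studied degrees of maps between partial flag manifolds and their cohomological rigidity, and self-maps have been studied by Duan, Huang and Zhao \cite{DHZ} and by Lin \cite{Lin}. To our knowledge the question above has remained open in general.

In this paper we answer it for all $k,n,a,m$, as a case of a theorem in which the target is an arbitrary manifold. The starting point is an idea of Harima, Wachi and Watanabe \cite{HWW}. They decompose a complete intersection under the symmetric group, and they pass the strong Lefschetz property to a subring having the same socle and a symmetric Hilbert function. We use these two steps to show that such subrings are rare. First we regard the cohomology ring $A$ of the Grassmannian as the sign component of a monomial complete intersection. This gives a formula for the operator $\Lambda$ which lowers degrees in the Lefschetz decomposition. Next we observe that a subring $B$ as above is stable under $\Lambda$. It turns out that $\Lambda$ is a differential operator of order two, and that it produces all the generators of $A$ from the first two. This already answers the question. If $B$ does not contain the second generator, we compute two moments of a probability distribution attached to a primitive element of $B$, and find that the element must have large degree, with one exception.

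Our main results are Theorem~\ref{main} in \S4 and Theorems~\ref{manifold} and~\ref{homogeneous} in \S5. The question above is answered in Corollary~\ref{grass}. Three small Grassmannians need a separate computation for Theorem~\ref{homogeneous}, which is carried out in the Appendix.

\section{Definitions}
Throughout, $K$ is a subfield of $\RR$, and $A=\bigoplus_{i=0}^NA_i$ is a finite dimensional commutative graded $K$-algebra with $A_0=K$.

\begin{definition}
An element $\omega\in A_1$ is a {\bf strong Lefschetz element} if $\times\omega^{N-2i}:A_i\to A_{N-i}$ is bijective for all $i\le N/2$. Fix such an element, and write $L$ for multiplication by it. An element $u\in A_d$ with $d\le N/2$ is {\bf primitive} if $\omega^{N-2d+1}u=0$. The primitive elements of degree $d$ form a space of dimension $\dim A_d-\dim A_{d-1}$, and $A$ is spanned by the elements $\omega^ju$ with $u$ primitive.
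\end{definition}

\begin{definition}
The {\bf lowering operator} $\Lambda$ is the unique linear map of degree $-1$ such that $[L,\Lambda]$ acts on $A_i$ as $2i-N$. By the representation theory of $\mathfrak{sl}_2$,
\begin{equation}\label{lower}
\Lambda(\omega^ju)=j(N-2d-j+1)\,\omega^{j-1}u\qquad(u\in A_d\text{ primitive}),
\end{equation}
and a homogeneous element is primitive if and only if $\Lambda$ kills it. The {\bf bracket} of $u,v\in A$ is
\[
\{u,v\}=\Lambda(uv)-u\Lambda(v)-v\Lambda(u).
\]
\end{definition}

\begin{definition}
A {\bf Lefschetz subring} of $A$ is a graded $K$-subalgebra $B$ such that $\omega\in B$ and $\dim B_i=\dim B_{N-i}$ for all $i$.
\end{definition}

The first assertion below is the Subring Theorem of \cite[\S2]{HWW}.

\begin{proposition}\label{subring}
Let $B$ be a Lefschetz subring of $A$. Then $\omega$ is a strong Lefschetz element for $B$. Moreover $B$ is stable under $\Lambda$ and closed under the bracket.
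\end{proposition}

\begin{proof}
The map $\times\omega^{N-2i}:B_i\to B_{N-i}$ is injective, hence bijective by equality of dimensions. Therefore $B$ is spanned by the elements $\omega^ju$ with $u$ primitive in $B$. The condition for being primitive is the same in $B$ and in $A$, so (\ref{lower}) gives $\Lambda(B)\subset B$. The statement on the bracket follows.
\end{proof}

\begin{lemma}\label{degree}
Let $f:X\to M$ be a map of nonzero degree between closed connected oriented manifolds of the same dimension. Let $s$ be $2$ or $4$. Suppose that $A=H^*(X;\QQ)$ is the sum of the spaces $A_i=H^{si}(X;\QQ)$, and that $A_1$ is spanned by a strong Lefschetz element. If $H^s(M;\QQ)\neq0$, then $f^*$ maps $H^*(M;\QQ)$ isomorphically onto a Lefschetz subring of $A$.
\end{lemma}

\begin{proof}
For a nonzero homogeneous class $u$ on $M$ choose $v$ such that $uv$ is a nonzero class of top degree. Then $f^*(u)f^*(v)\ne0$, so $f^*$ is injective. Its image contains $A_1$, and has a symmetric Hilbert function by Poincar\'e duality on $M$.
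\end{proof}

\section{The Grassmannian and the action of the symmetric group}
From now on we fix integers $2\le k\le \ell$ and put
\[
n=k+\ell,\qquad N=k\ell,\qquad \delta=\ell-k,\qquad\text{so that}\quad n^2=\delta^2+4N.
\]
We write $e_j,h_j,p_j$ for the elementary, complete and power sum symmetric polynomials, and $s_\lambda$ for the Schur polynomials. The content of the box $b$ in row $i$ and column $j$ of a Young diagram is $c(b)=j-i$. We put
\[
w_c=(k+c)(\ell-c).
\]
We collect the standard material that will be used. For (1) and (5) see \cite[\S9.4]{Fu}, \cite{Bo} and \cite[Chapter~I]{Mac}. The description (2) is that of Laksov and Thorup \cite{LT}, and the operators in (3) go back to Proctor \cite{Pr}.

\begin{fact}\label{facts}
\begin{enumerate}
\item Let
\[
A=K[x_1,\dots,x_k]^{S_k}/(s_\lambda\mid\lambda_1>\ell)=K[p_1,p_2,\dots]/(e_i,h_j\mid i>k,\ j>\ell).
\]
This is the cohomology ring of $G_k(\CC^n)$ with $A_i=H^{2i}$, and of $G_k(\HH^n)$ with $A_i=H^{4i}$. It has as a basis the $s_\lambda$ with $\lambda$ inside the rectangle of $k$ rows and $\ell$ columns. Let $\int$ denote the coefficient of the full rectangle. Then $\int s_\lambda s_\nu$ is $1$ if $\nu$ is the complement $\lambda^\vee$ of $\lambda$, and is $0$ otherwise.

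\item Let $V=K[x]/(x^n)$. The group $S_k$ acts on the monomial complete intersection
\[
V^{\otimes k}=K[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n).
\]
Multiplication by $\Delta=\prod_{i<j}(x_i-x_j)$ identifies $A$ with the isotypic component of the sign representation. It sends $s_\lambda$ to $\det(x_i^{m_j})$, where $m_j=\lambda_j+k-j$. Adding a box of content $c$ to $\lambda$ changes one exponent from $k+c-1$ to $k+c$.

\item For an endomorphism $g$ of $V$, let $\hat g$ be the sum of its actions on the $k$ tensor factors. This commutes with $S_k$, so it acts on $A$, and $g\mapsto\hat g$ preserves commutators. Define
\[
\xi(x^m)=x^{m+1},\qquad \eta(x^m)=m(n-m)x^{m-1}.
\]
Then $\widehat{\xi^j}$ is multiplication by $p_j$. Since $[\xi,\eta]x^m=(2m-n+1)x^m$, the operator $[\hat\xi,\hat\eta]$ acts on $A_i$ as $2i-N$. Hence $\omega=p_1$ is a strong Lefschetz element and $\Lambda=\hat\eta$. Explicitly,
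\[
Ls_\lambda=\sum_b s_{\lambda+b},\qquad \Lambda s_\lambda=\sum_b w_{c(b)}\,s_{\lambda-b},
\]
where $b$ runs over the boxes that can be added or removed within the rectangle.

\item Give $A$ the positive definite inner product for which the $s_\lambda$ are orthogonal and $\langle s_\lambda,s_\lambda\rangle=\prod_{b\in\lambda}w_{c(b)}$. By (3), $L$ and $\Lambda$ are adjoint.

\item If $k=\ell$, the ring $A$ has the {\bf duality} automorphism $\iota$, given by $s_\lambda\mapsto s_{\lambda'}$ with $\lambda'$ the transpose. Equivalently $\iota(p_j)=(-1)^{j-1}p_j$. The ring of invariants $A^\iota$ is generated by the $p_j$ with $j$ odd and the products $p_ip_j$ with $i,j$ even. It is a Lefschetz subring, because $\iota$ commutes with $L$.
\end{enumerate}
\end{fact}

In commutators we identify an element of $A$ with multiplication by it.

\begin{lemma}\label{bracket}
The bracket is a derivation in each argument, and
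\begin{equation}\label{br}
\{p_a,p_b\}=-2ab\,p_{a+b-1}\qquad(a,b\ge1).
\end{equation}
Furthermore $\Lambda(p_1)=N$, and for $j\ge2$
\begin{equation}\label{lp}
\Lambda(p_j)=j\Bigl(\delta\,p_{j-1}-\sum_{a+b=j-1,\ a,b\geq1}p_ap_b\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Direct computation on $V$ gives
\begin{equation}\label{comm}
[\eta,\xi^a]\,x^m=a(n-a-2m)\,x^{m+a-1},\qquad [[\eta,\xi^a],\xi^b]=-2ab\,\xi^{a+b-1}.
\end{equation}
Thus $[[\Lambda,p_a],p_b]$ is multiplication by $-2ab\,p_{a+b-1}$. Applying it to $1$ gives (\ref{br}). The operator $[[[\Lambda,u],v],z]$ is symmetric in $u,v,z$ and vanishes when all three are power sums. For fixed $u,v$, the elements $z$ for which it vanishes form a subalgebra. Extending one argument at a time, we see that it vanishes identically. Applied to $1$, this is the Leibniz rule for the bracket.

We have $\Lambda(p_1)=w_0=N$. By (\ref{comm}), $[\eta,\xi^j]=j\bigl((n-j)x^{j-1}-2x^j\frac{d}{dx}\bigr)$. The element $1\in A$ corresponds to $\Delta$, and for $j\ge 2$
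\[
\frac{2}{\Delta}\sum_i x_i^j\frac{\partial\Delta}{\partial x_i}
=\sum_{r\ne s}\frac{x_r^j-x_s^j}{x_r-x_s}
=(2k-j)p_{j-1}+\sum_{a+b=j-1,\ a,b\ge1}p_ap_b .
\]
Since $\Lambda(p_j)=[\Lambda,p_j](1)$, we obtain (\ref{lp}).
\end{proof}

\begin{lemma}\label{projection}
Let $B$ be a Lefschetz subring of $A$. The orthogonal projection $\pi:A\to B$ preserves degrees, is $B$-linear and commutes with $\Lambda$.
\end{lemma}

\begin{proof}
As $B$ is graded, $\pi$ preserves degrees. As $B$ is stable under $L$, its orthogonal complement $B^\perp$ is stable under $\Lambda$. By Proposition~\ref{subring}, $\pi$ therefore commutes with $\Lambda$. It remains to show that $B^\perp$ is a $B$-module.

The Weyl element $\sigma=\exp(\xi)\exp(-\eta)\exp(\xi)$ sends $1\in V$ to a nonzero multiple $\kappa_0x^{n-1}$ and satisfies $\sigma\xi=-\eta\sigma$. Hence
\[
\sigma(x^m)=(-1)^m\kappa_0\Bigl(\prod_{i=1}^m i(n-i)\Bigr)x^{n-1-m}.
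\]
The operator $\Sigma=\exp(L)\exp(-\Lambda)\exp(L)$ on $A$ is the restriction of $\sigma^{\otimes k}$. By FACTS~\ref{facts}\,(2), there is a constant $\kappa\ne0$ such that
\[
\Sigma(s_\lambda)=(-1)^{|\lambda|}\kappa\,\langle s_\lambda,s_\lambda\rangle\,s_{\lambda^\vee}\quad\text{for all }\lambda .
\]
Therefore $\int v\,\Sigma(u)=(-1)^d\kappa\langle u,v\rangle$ for $u\in A_d$ and $v\in A$. Proposition~\ref{subring} gives $\Sigma(B)=B$. So $B^\perp=\{v\mid\int vB=0\}$, which is a $B$-module.
\end{proof}

\begin{lemma}\label{diagonal}
For $j=2,3$ put $T_j=(\ad\Lambda)^j(p_j)$. Then $T_js_\lambda=t_j(\lambda)s_\lambda$, where, with $\mu(b)=c(b)-\delta/2$,
\begin{align*}
t_2(\lambda)&=2\delta N+24\sum_{b\in\lambda}\mu(b),\\
t_3(\lambda)&=6N(\delta^2-N+1)+18\sum_{b\in\lambda}\bigl(n^2-4-20\mu(b)^2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $g_j=(\ad\eta)^{j-1}(\xi^j)$ and $\mu=m-n/2$, so that $m(n-m)=n^2/4-\mu^2$. By (\ref{comm}) we have $g_jx^{m-1}=\phi_jx^m$, where $\phi_2=-4\mu$ and
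\[
\phi_3=-3(2\mu+1)\Bigl(\frac{n^2}4-(\mu+1)^2\Bigr)+3(2\mu-1)\Bigl(\frac{n^2}4-(\mu-1)^2\Bigr)=\frac32(20\mu^2-n^2+4).
\]
Put $\Gamma_j(m)=m(n-m)\phi_j$. Then $[\eta,g_j]x^m=(\Gamma_j(m+1)-\Gamma_j(m))x^m$, so $T_j$ is diagonal in the Schur basis. For the empty partition the exponents are $0,\dots,k-1$, and the eigenvalue is $\Gamma_j(k)$. At $m=k$ we have $\mu=-\delta/2$, which gives the constant terms in the statement. Adding a box $b$ increases the eigenvalue by $\Gamma_j(m+1)-2\Gamma_j(m)+\Gamma_j(m-1)$ at $m=k+c(b)$, where $\mu=\mu(b)$. This second difference is $24\mu$ for $j=2$ and $18(n^2-4-20\mu^2)$ for $j=3$.
\end{proof}

\section{Main result}
We keep the ring $A$ of \S3. A nonzero element $u=\sum u_\lambda s_\lambda$ of degree $d\ge1$ defines a probability distribution on partitions of $d$, and an average over their boxes:
\[
P_\lambda=\frac{u_\lambda^2\langle s_\lambda,s_\lambda\rangle}{\langle u,u\rangle},\qquad
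\Av_u(g)=\frac1d\sum_\lambda P_\lambda\sum_{b\in\lambda}g(b).
\]
We are interested in the averages of the content $c$ and of its square. The computation below is an instance of the Wigner--Eckart principle for $\mathfrak{sl}_2$.

\begin{lemma}\label{moments}
Let $B$ be a Lefschetz subring and let $u\in B_d$ be a nonzero primitive element, $d\ge1$. Put
\[
\varepsilon=\frac{2d-1}{N-1},\qquad\theta=1-\varepsilon+\frac{\varepsilon(2d-2)}{3(N-2)}.
\]
If $B_2=Kp_1^2$, then
\begin{equation}\label{first}
\Av_u(c)=\frac{(1+\varepsilon)\delta}{6}.
\end{equation}
If in addition $B_3=Kp_1^3$, then
\begin{equation}\label{second}
\Av_u(c^2)=\frac{(2-\theta)(N-1)}{10}+\frac{(3\theta+5\varepsilon-1)\delta^2}{30}\ \ge\ \frac{N-1}{10}+\frac{\delta^2}{15}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be $2$ or $3$, suppose that $B_j=Kp_1^j$, and write $\pi(p_j)=\alpha p_1^j$. Since $\Lambda u=0$, we have $T_ju=\Lambda^j(p_ju)$. Lemma~\ref{projection} and (\ref{lower}) give
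\[
\pi(T_ju)=\alpha\Lambda^j(p_1^ju)=\alpha\,j!\,(N-2d)_j\,u,
\]
where $(x)_j=x(x-1)\cdots(x-j+1)$. The same computation for the primitive element $1$ gives $t_j(\emptyset)=\alpha\,j!\,(N)_j$. Taking the inner product with $u$, we obtain
\[
\sum_\lambda P_\lambda t_j(\lambda)=\rho_j\,t_j(\emptyset),\qquad\rho_j=\frac{(N-2d)_j}{(N)_j}.
\]
The number $\rho_j$ is the probability that a random $2d$-subset of an $N$-set misses a given $j$-subset. By inclusion and exclusion,
\[
1-\rho_2=\frac{2d}{N}(2-\varepsilon),\qquad 1-\rho_3=\frac{6d}{N}\theta .
\]
By Lemma~\ref{diagonal}, the identities for $j=2$ and $j=3$ now read
\[
\Av_u(\mu)=-\frac{(2-\varepsilon)\delta}{6},\qquad 20\Av_u(\mu^2)=n^2-4+2\theta(\delta^2-N+1).
\]
Substituting $c=\mu+\delta/2$ and $n^2=\delta^2+4N$ gives the two equalities. Finally $2d\le N$ implies $1-\varepsilon\le\theta\le1$, and the inequality follows.
\end{proof}

\begin{theorem}\label{main}
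Let $B\ne K[p_1]$ be a Lefschetz subring of $A$, and let $d$ be the least integer such that $B_d\neq Kp_1^d$. Then $d\ge2$, and the following hold.
\begin{enumerate}
\item If $d=2$, then $B=A$.
\item If $d=3$, then $k=\ell\geq3$ and $B=A^\iota$.
\item If $d\ge4$, then
\begin{equation}\label{gap}
5(d-1)(2d-1)\ge3(N-1)+2\delta^2 .
\end{equation}
In particular $d>n/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $d\ge2$ because $A_1=Kp_1$, and $d\le N/2$ because the Hilbert function of $B$ is symmetric. Since $\dim B_d>\dim B_{d-1}$, Proposition~\ref{subring} provides a nonzero primitive element $u\in B_d$.

Suppose that $d=2$. As $\dim A_2=2$, we have $p_2\in B$. By (\ref{br}), $\{p_2,p_j\}=-4jp_{j+1}$. Since $B$ is closed under the bracket, it contains every power sum. Hence $B=A$.

Suppose that $d=3$. Then $\dim A_3>\dim A_2$, so $k\ge3$. The equation $\Lambda u=0$ says that
\[
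w_2u_{(3)}+w_{-1}u_{(2,1)}=0,\qquad w_1u_{(2,1)}+w_{-2}u_{(1,1,1)}=0 .
\]
It follows that
\[
P_{(3)}:P_{(2,1)}:P_{(1,1,1)}=\frac{w_{-1}}{w_2}:1:\frac{w_1}{w_{-2}} .
\]
Because $w_c-w_{-c}=2\delta c$, we have $w_{-1}w_{-2}\le w_1w_2$. Thus $\Av_u(c)=P_{(3)}-P_{(1,1,1)}\le0$, and (\ref{first}) forces $\delta=0$.

Now (\ref{lp}) gives $\Lambda(p_3)=-3p_1^2$. So the one dimensional space of primitive elements of degree three is spanned by $p_3+p_1^3/(N-2)$, and $p_3\in B$. From $\{p_3,p_j\}=-6jp_{j+2}$ we get $p_j\in B$ for all odd $j$. From $\Lambda(p_5)=-5(2p_1p_3+p_2^2)$ we get $p_2^2\in B$. For odd $j$ and even $i$ we have
\[
\{p_j,p_2^2\}=-8j\,p_2p_{j+1},\qquad
\{p_j,p_2p_i\}=-4j\,p_{j+1}p_i-2ij\,p_2p_{i+j-1}.
\]
The first formula shows that $p_2p_i\in B$ for all even $i$. The second then shows that $B$ contains every product of two power sums of even degree. Hence $A^\iota\subset B$.

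For the opposite inclusion, note that $\langle p_2,p_1^2\rangle=\langle\Lambda p_2,p_1\rangle=0$, so $\pi(p_2)=0$. By Lemma~\ref{projection}, $\pi$ commutes with $\{p_3,\cdot\}$. Therefore $\pi(p_i)=0$ for all even $i$. Since $A=A^\iota+\sum_{i\text{ even}}A^\iota p_i$ and $\pi$ is $A^\iota$-linear, we conclude that $B=\pi(A)=A^\iota$.

Suppose finally that $d\ge4$, so that (\ref{second}) applies. Build a partition of $d$ by adding one box at a time. The $i$-th box has $|c|\le i-1$. Hence
\[
\Av_u(c^2)\le\frac1d\sum_{i=0}^{d-1}i^2=\frac{(d-1)(2d-1)}6 ,
\]
and (\ref{gap}) follows from (\ref{second}). Since $3N+2\delta^2\ge\frac34n^2$, it implies $10d^2>\frac34n^2$, and so $d>n/4$.
\end{proof}

\begin{remark}
Subalgebras of a polynomial ring that are stable under the Laplacian, and hence closed under the product of gradients, have been studied by Mendes and Radeschi \cite{MR}. Here $\Lambda$ plays the part of the Laplacian, and stability under it is a consequence of duality.
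\end{remark}

\section{Some consequences}
In this section $K=\QQ$. We first allow the target to be any manifold.

\begin{theorem}\label{manifold}
Let $2\le k\le n/2$ and $N=k(n-k)$. Let $M$ be a closed connected oriented manifold of dimension $2N$ with $b_2(M)\ne0$, and let $f:G_k(\CC^n)\to M$ be a continuous map of nonzero degree. Then one of the following holds.
\begin{enumerate}
\item The map $f^*$ is an isomorphism in rational cohomology.
\item We have $n=2k$, and $f^*$ maps $H^*(M;\QQ)$ isomorphically onto $A^\iota$.
\item The graded rings $H^*(M;\QQ)$ and $H^*(\CC\PP^N;\QQ)$ agree in all degrees up to $\max\{7,n/2\}$.
\end{enumerate}
If $b_4(M)\ge2$, then {\rm(1)} holds. The same statements are true for $G_k(\HH^n)$ and $\HH\PP^N$, with all degrees doubled.
\end{theorem}

\begin{proof}
By Lemma~\ref{degree}, $f^*$ identifies $H^*(M;\QQ)$ with a Lefschetz subring $B$ of $A$. If $B=\QQ[p_1]$, we are in case (3). Otherwise apply Theorem~\ref{main}. The condition $b_4(M)\ge2$ means that $d=2$.
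\end{proof}

\begin{corollary}\label{grass}
Let $\FF$ be $\CC$ or $\HH$. Let $f:G_k(\FF^n)\to G_a(\FF^m)$ be a continuous map between Grassmannians of the same dimension, where $2\le a\le m-2$. Then $\deg f=0$, unless $m=n$ and $a\in\{k,n-k\}$.
\end{corollary}

\begin{proof}
Assume that $\deg f\ne0$. The cohomology ring of the target has Hilbert function $(1\ 1\ 2\ \cdots)$, so the source is not a projective space. By Theorem~\ref{manifold}, $f^*$ is an isomorphism. The Hilbert polynomial of $A$ is
\begin{equation}\label{gauss}
\prod_{i=1}^k\frac{1-q^{n-k+i}}{1-q^i},
\end{equation}
and the largest order of a root of unity among its zeros is $n$. Hence $m=n$. Now $a(n-a)=k(n-k)$ gives $a\in\{k,n-k\}$.
\end{proof}

Next we consider all rational homogeneous targets, that is, all varieties $G/P$ with $G$ a complex semisimple group and $P$ a parabolic subgroup. We also allow more general sources.

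\begin{theorem}\label{homogeneous}
Let $X$ be an irreducible compact Hermitian symmetric space, and let $Y=G/P$ have the same dimension. If there is a continuous map $f:X\to Y$ of nonzero degree, then one of the following holds.
\begin{enumerate}
\item The varieties $X$ and $Y$ are isomorphic.
\item The variety $Y$ has the Betti numbers of a projective space or of a smooth quadric.
\item One of $X,Y$ is a Lagrangian Grassmannian and the other is a spinor variety.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=\dim_\CC X$. By the hard Lefschetz theorem and Lemma~\ref{degree}, $B=f^*H^*(Y;\QQ)$ is a Lefschetz subring of $H^*(X;\QQ)$. In particular $b_2(Y)=1$, so we may take $G$ simple and $P$ maximal. Let $d_i$ be the degrees of the Weyl group of $G$, and $d'_j$ those of the semisimple part of the Levi factor of $P$. They are tabulated in \cite[\S3.7]{Hu}. The Hilbert polynomial of $B$ is
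\begin{equation}\label{poincare}
\frac{\prod_i(1-q^{d_i})}{(1-q)\prod_j(1-q^{d'_j})}.
\end{equation}
Thus $b_4(Y)$ is the number of simple factors of the Levi factor.

Suppose first that $b_4(Y)\ge2$. Then $b_4(X)\geq2$, so $X=G_k(\CC^n)$ with $2\le k\le n/2$. By Theorem~\ref{main}, the polynomials (\ref{gauss}) and (\ref{poincare}) are equal. The largest $d_i$ is the Coxeter number of $G$, and it exceeds every $d_j'$. Comparing the largest orders of zeros, we find that it equals $n$. The polynomial (\ref{gauss}) also vanishes at the primitive $(n-1)$-th roots of unity, and $n\ge4$, so $n-1$ is one of the $d_i$. The degrees are symmetric under $d_i\mapsto n+2-d_i$. Hence $3$ is a degree, and $G$ has type $A$. So $Y$ is a Grassmannian of subspaces of $\CC^n$, and (1) holds.

From now on suppose that $b_4(Y)\le1$, so that $P$ corresponds to an end node of the Dynkin diagram. Suppose also that (2) fails. Then $Y$ is either a Lagrangian Grassmannian or a spinor variety, with Hilbert polynomial
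\begin{equation}\label{spinor}
\prod_{i=1}^r(1+q^i)=1+q+q^2+2q^3+2q^4+\cdots,\qquad r\ge4,\quad N=\frac{r(r+1)}2,
\end{equation}
or one of the varieties in the table below. The table lists the exponents left in (\ref{poincare}) after cancellation, and the least $d$ with $\dim B_d>1$.
\[
\begin{array}{c|c|l|l|c|c}
G&\text{Levi}&\text{numerator}&\text{denominator}&N&d\\ \hline
E_6&A_5&8,9,12&1,3,4&21&3\\
E_7&A_6&8,10,12,14,18&1,3,4,5,7&42&3\\
E_8&A_7&12,14,18,20,24,30&1,3,4,5,6,7&92&3\\
F_4&B_3,\ C_3&8,12&1,4&15&4\\
E_6&D_5&9,12&1,4&16&4\\
E_7&D_6&12,14,18&1,4,6&33&4\\
E_8&D_7&14,18,20,24,30&1,4,6,7,10&78&4\\
E_7&E_6&10,14,18&1,5,9&27&5\\
E_8&E_7&20,24,30&1,6,10&57&6
\end{array}
\]

Let $X=G_k(\CC^n)$ with $2\le k\le\ell=n-k$. We derive a contradiction. If $d=3$, then $N=k^2$ and $B=A^\iota$ by Theorem~\ref{main}. This excludes the first three rows. In case (\ref{spinor}) we have $k\ge4$, since $N\ge10$. Then $p_1^4,\ p_1p_3,\ p_2^2$ are independent elements of $A^\iota_4$, whereas $\dim B_4=2$. If $d\ge4$, the left side of (\ref{gap}) is $105$, $180$, $275$ for $d=4,5,6$. This excludes $N=78$, and it excludes
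\[
(k,\ell)=(2,8),\ (3,11),\ (3,19),
\]
for which the right side is $117$, $224$, $680$. There remain
\[
(k,\ell,d)=(3,5,4),\ (3,9,5),\ (4,4,4),
\]
and in the last case $\dim B_7=2$. These are excluded by Proposition~\ref{small} in the Appendix.

Finally let $X$ be any other irreducible compact Hermitian symmetric space. The Betti numbers of $Y$ lie between those of $\CC\PP^N$ and those of $X$. As (2) fails, $X$ does not have the Betti numbers of a projective space or a quadric. So $X$ is of type (\ref{spinor}), or is the variety in the table with $N=16$ or $N=27$. In the last two cases the dimension determines $Y$, and (1) holds. In the first case $N$ is a triangular number. If $Y$ is also of type (\ref{spinor}), then (1) or (3) holds. Otherwise $N$ is $15$, $21$ or $78$, and the table shows that $B$ has a nonzero primitive element of degree $4$. By (\ref{spinor}), $H^*(X;\QQ)$ has no such element, a contradiction.
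\end{proof}

A projective space has to be allowed as a target in all these statements, since a general linear projection is a finite map from $X$ onto $\CC\PP^N$. The next example shows that the Betti numbers of an even dimensional quadric also occur among Lefschetz subrings.

\begin{example}
Let $k=2$ and let $\ell\ge4$ be even. The element
\[
u=\sum_{i=0}^{\ell/2}(-1)^is_{(\ell-i,i)}\in A_{N/2}
\]
satisfies $p_1u=0$, and $u^2\in A_N=\QQ p_1^N$. Hence $B=\QQ[p_1]\oplus\QQ u$ is a Lefschetz subring with the Hilbert function of a quadric. Here $d=n-2$. So a lower bound in Theorem~\ref{main}\,(3) that depends only on $n$ cannot grow faster than linearly.
\end{example}

\begin{remark}
We do not claim that the constant $1/4$ is optimal. We have also not determined which pairs in cases (2) and (3) of Theorem~\ref{homogeneous} actually admit a map of nonzero degree.
\end{remark}

\section{Appendix}
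\begin{proposition}\label{small}
Let $B$ be a Lefschetz subring of $A$ with $B_2=Kp_1^2$ and $B_3=Kp_1^3$.
\begin{enumerate}
\item If $(k,\ell)=(3,5)$, then $B$ has no nonzero primitive element of degree $4$.
\item If $(k,\ell)=(3,9)$, then $B$ has no nonzero primitive element of degree $5$.
\item If $(k,\ell)=(4,4)$ and $B$ has a nonzero primitive element of degree $4$, then $\dim B_7\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case let $u\in B$ be a nonzero primitive element of the degree in question.

(1) Here $(w_{-2},\dots,w_3)=(7,12,15,16,15,12)$. Solving $\Lambda u=0$ shows that $u$ is a multiple of $s_{(4)}-s_{(3,1)}+s_{(2,2)}$. The three Schur polynomials have the same norm, and their content sums are $6,2,0$. So $\Av_u(c)=2/3$. But $\delta=2$ and $\varepsilon=1/2$, so (\ref{first}) gives $\Av_u(c)=1/2$.

(2) Here $w_{-1}=20$ and $w_4=35$. The coefficient of $s_{(4)}$ in $\Lambda u=0$ gives $35u_{(5)}+20u_{(4,1)}=0$. Hence $P_{(5)}=\frac47P_{(4,1)}$, and so $P_{(5)}\le4/11$. The sum of the squared contents is $30$ for $(5)$, and at most $15$ for the other partitions of $5$ with at most three rows. Therefore
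\[
\Av_u(c^2)\le\frac15\Bigl(15+15\cdot\frac4{11}\Bigr)=\frac{45}{11}.
\]
But (\ref{second}) gives $\Av_u(c^2)\ge\frac{26}{10}+\frac{36}{15}=5$.

(3) Here $w_0=16$, $w_{\pm1}=15$, $w_{\pm2}=12$ and $w_{\pm3}=7$. Put $\beta=u_{(3,1)}$ and $\gamma=u_{(2,1,1)}$. Solving $\Lambda u=0$ gives the following values.
\[
\begin{array}{c|ccccc}
\lambda&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
u_\lambda&-\frac{15}7\beta&\beta&-\frac34(\beta+\gamma)&\gamma&-\frac{15}7\gamma\\[2pt]
u_\lambda^2\langle s_\lambda,s_\lambda\rangle/240&\frac{2700}7\beta^2&180\beta^2&135(\beta+\gamma)^2&180\gamma^2&\frac{2700}7\gamma^2\\[2pt]
\sum_b c(b)^2&14&6&2&6&14
\end{array}
\]
We have $\theta=3/5$, so (\ref{second}) says that the mean of the last row is $42/5$. This is the equation
\[
1728(\beta^2+\gamma^2)-864(\beta+\gamma)^2=864(\beta-\gamma)^2=0.
\]
Thus $u$ spans the one dimensional space of $\iota$-invariant primitive elements of degree $4$.

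Put $y=5p_2^2+4p_1p_3$. Lemma~\ref{bracket} gives $\Lambda y=-12p_1^3$, so $y+\frac3{13}p_1^4$ is a nonzero invariant primitive element. Hence $y\in B$, and $B_7$ contains
\[
\{y,y\}=-1120\,p_2^2p_3-960\,p_1p_2p_4-224\,p_1p_3^2-288\,p_1^2p_5 .
\]
The relations $h_5-e_5=0$ and $h_6+e_6=0$ in $A$ give
\[
2p_2p_3+3p_1p_4\in p_1^2A,\qquad 4p_3^2+9p_2p_4\in p_1A .
\]
It follows that
\[
\{y,y\}\equiv720\,p_1p_2p_4-224\,p_1p_3^2\equiv-544\,p_1p_3^2\pmod{p_1^2A}.
\]
If $\dim B_7=2$, then $B_7=p_1^3B_4\subset p_1^2A$. Since $L:A_6\to A_7$ is injective, this would give $p_3^2\in p_1A$. However, by FACTS~\ref{facts}\,(1), the degree six part of $A/p_1A$ is spanned by $p_6,\ p_2p_4,\ p_3^2,\ p_2^3$, subject only to the two relations
\[
4p_3^2+9p_2p_4=0,\qquad 8p_6+p_2^3=0 .
\]
So $p_3^2\notin p_1A$, and therefore $\dim B_7\ge3$.
\end{proof}

\end{document}
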